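# Extended generalized permutahedra are decorated posets and form a double bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad and Manchon showed that modular functions form a double bimonoid which coacts, in a non-standard way, on the Hopf monoid of submodular functions. We show that the Hopf monoid of all extended submodular functions is itself a double bimonoid in the standard sense, with a second coproduct that lifts their coaction. The same holds without submodularity. The proof turns their bijection between faces and conforming preorders into an isomorphism with a Hopf monoid of decorated posets. We also settle the bounded case. The Hopf monoids of generalized permutahedra, polymatroids and matroids admit no double structure, but their Hopf algebras do.

## 1. Introduction

### 1.1. Setting

Let $\Bbbk$ be a commutative ring. A *function* on a finite set $I$ means an extended Boolean function, that is, a map $z:2^I\to\mathbb R\cup\{\infty\}$ with $z(\emptyset)=0$ and $z(I)<\infty$. If $E\subseteq E'$ have finite values, the *minor* $z_{E'/E}$ is the function $A\mapsto z(E\cup A)-z(E)$ on $E'\setminus E$.

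Let $\mathbf{BF}[I]$ be the free $\Bbbk$-module on the functions on $I$. This is a commutative Hopf monoid in species: for $I=S\sqcup T$,
$$(uv)(A)=u(A\cap S)+v(A\cap T),\qquad 
\Delta_{S,T}(z)=\begin{cases}z_{S/\emptyset}\otimes z_{I/S}&\text{if }z(S)<\infty,\\0&\text{otherwise.}\end{cases}$$

The submodular functions span a Hopf submonoid $\mathbf{SM}$. Following Aguiar and Ardila [AA], we identify a submodular $z$ with its extended generalized permutahedron
$$P=\{x\in\mathbb R^I:\ x(I)=z(I),\ x(A)\le z(A)\text{ for all }A\},\qquad x(A)=\textstyle\sum_{i\in A}x_i .$$
One has $z(A)=\sup_{x\in P}x(A)$. The modular functions are those for which $P$ is a translate of a cone. We call them *cones*; they span $\mathbf{MOD}\subset\mathbf{SM}$. Faces are always nonempty.

A *double structure* on a connected commutative Hopf monoid $\mathbf H$ consists of natural maps $\delta:\mathbf H[I]\to\mathbf H[I]\otimes\mathbf H[I]$ and $\epsilon:\mathbf H[I]\to\Bbbk$. They must preserve products and the unit, make each $\mathbf H[I]$ a coassociative counital coalgebra, and satisfy
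$$(\mathrm{id}\otimes\Delta_{S,T})\,\delta=m_{13,2,4}\,(\delta\otimes\delta)\,\Delta_{S,T},\tag{1}$$
where $m_{13,2,4}(a\otimes b\otimes c\otimes e)=ac\otimes b\otimes e$. We then call $\mathbf H$ a *double bimonoid*. Passing to isomorphism classes gives a *double bialgebra* [F1]: a Hopf algebra that is a comodule bialgebra over itself for a second coproduct.

### 1.2. Previous results

Fauvet, Foissy and Manchon [FFM1] made preorders into a double bimonoid. Fløystad and Manchon [FM1] matched the faces of $P$ with *conforming preorders* and studied the maps
$$\rho(P)=\sum_{G\text{ face}}G\otimes\operatorname{cone}_GP,\qquad 
\phi(P)=\sum_{F\text{ minimal face}}\operatorname{cone}_FP .$$
Here $\operatorname{cone}_GP$ is the tangent cone, and $\phi$ is a form of the Brion map of [AS]. They proved that $\rho$ is a double structure on $\mathbf{MOD}$ and a coaction of $\mathbf{MOD}$ on $\mathbf{SM}$.

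On $\mathbf{SM}$ itself $\rho$ has no counit, since its right tensor factors are always cones. They also note that no cointeraction had been established for matroids [FM1, §12]. Their 2026 paper [FM2] asks whether extended generalized permutahedra have a cointeracting second coproduct. It obtains a cointeraction from $\rho$ through measuring algebras, "not in the classical comodule sense".

Foissy [F3] treats finite-valued Boolean functions with a different, cocommutative first coproduct. He obtains a double structure on a proper subspecies; it contains the matroids, but they are not stable under it. In [F4] he gives obstructions to double structures of a restricted combinatorial type.

On the structural side, Ardila and Sanchez [AS] determined the quotient of $\mathbf{SM}$ by the valuative relations. Crapo and Schmitt [CS] proved that the Hopf algebra of matroids is cofree.

### 1.3. New results

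A *decorated poset* on $I$ is a triple $d=(\pi,p,(z_B)_{B\in\pi})$. Here $\pi$ is a partition of $I$, $p$ is a partial order on its blocks, and $z_B$ is a function on $B$. We regard down-sets of $p$ as subsets of $I$, and put $w_d=\prod_Bz_B$.

Call $A\subseteq I$ *closed* if $B<_pC$ and $A\cap C\ne\emptyset$ imply $B\subseteq A$. The *lexicographic sum* of $d$ is the function
$$L(d)(A)=\begin{cases}w_d(A)&\text{if $A$ is closed},\\ \infty&\text{otherwise.}\end{cases}$$
A function on a nonempty set is *prime* if it is not a lexicographic sum with at least two blocks.

Let $\mathbf D[I]$ be the free module on the decorated posets whose decorations are all prime. It is a Hopf monoid. The product is disjoint union, and $\Delta_{S,T}(d)$ equals $d|_S\otimes d|_T$ if $S$ is a down-set and $0$ otherwise.

Every face $F$ of $P$ is a product of indecomposable *factors*, which the conforming preorder of $F$ partially orders. This gives a decorated poset $d_P(F)$; see §4.

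**Theorem A.** There is an isomorphism of Hopf monoids $\Theta:\mathbf{BF}\to\mathbf D$, defined over $\mathbb Z$. It maps $\mathbf{SM}$ onto the span of the posets decorated by submodular primes. On $\mathbf{SM}$ it is given by
$$\Theta(P)=\sum_F d_P(F),\tag{2}$$
where $F$ runs over the faces all of whose factors are prime.

A function on a nonempty set $B$ is *coarse* if it is finite only on $\emptyset$ and $B$; geometrically it is a hyperplane. Coarse functions are prime. The *coarsening* $\bar z$ is the coarse function with $\bar z(B)=z(B)$. Put $\beta(z)=1$ if $z$ is a product of coarse functions, and $\beta(z)=0$ otherwise. Thus $\beta(P)=1$ exactly when $P$ is an affine space.

**Theorem B.** $\mathbf{BF}$ has a double structure $\delta$ with integer coefficients and counit $\beta$, and it restricts to a double structure on $\mathbf{SM}$. On $\mathbf{SM}$ the following hold.

**(a)** We have
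$$\delta(P)=\sum_{G\text{ face}}\ \sum_J\ G_J\otimes\Theta^{-1}\big(d_P(G,J)\big).\tag{3}$$
Here $J$ runs over the sets of non-coarse prime factors of $G$. The polyhedron $G_J$ is $G$ with the factors in $J$ coarsened, and $d_P(G,J)$ is $d_P(G)$ with the decorations outside $J$ coarsened.

**(b)** $(\mathrm{id}\otimes\phi)\delta=\rho$. Moreover $\delta=\rho$ on $\mathbf{MOD}$, and $\phi:\mathbf{SM}\to\mathbf{MOD}$ is a retraction of double bimonoids.

**(c)** $\delta$ is the only multiplicative coassociative family with $(\mathrm{id}\otimes\phi)\delta=\rho$ in which each non-coarse prime $v$ occurs as a right tensor factor only in the term $\bar v\otimes v$ of $\delta(v)$.

For example, let $P$ be a segment on two coordinates, with endpoints $a,b$, tangent rays $R_a,R_b$ and affine hull $\ell$. Then
$$\delta(P)=\underbrace{a\otimes R_a+b\otimes R_b+P\otimes\ell}_{\rho(P)}\;+\;\ell\otimes(P-R_a-R_b).$$

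Neither the signs nor the unbounded polyhedra can be avoided.

**Theorem C.** **(a)** Over $\mathbb R$, every double structure on $\mathbf{SM}$ that agrees with $\rho$ on one-element sets has a negative structure constant in the basis of polyhedra.

**(b)** Over any field, the Hopf monoids of finite-valued Boolean functions, bounded generalized permutahedra, polymatroids and matroids admit no double structure.

The obstruction in (b) disappears on isomorphism classes.

**Theorem D.** Let $\Bbbk$ be a field of characteristic zero. The restriction–contraction Hopf algebras of bounded generalized permutahedra and of polymatroids, real or integral, are cofree. Each of them, and also the Hopf algebra of matroids, is a double bialgebra for some second coproduct with counit $\beta$.

The coproduct in Theorem D depends on choices, and we do not claim that it is compatible with $\rho$.

In characteristic zero, a connected double bialgebra has a unique double bialgebra morphism to $\Bbbk[t]$. It is the Hopf morphism whose value at $t=1$ is the counit of $\delta$ [F1, Theorem 3.9]. Hence the polynomial of [FM1], the basic invariant of [AA] and the Billera–Jia–Reiner polynomial of matroids are each the canonical morphism of a double bialgebra on the objects themselves.

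**Borrowed ideas.** Combining unique factorization with triangularity is the method of [CS]. Summation over refinements of a partial order is used in [FFM2] to compare two operads of posets. The coproduct in §5 is a decorated form of that of [FFM1], in the spirit of [F2].

## 2. Unique decomposition

Say that $d$ *fits* $z$ if $z(A)=w_d(A)$ for every closed set $A$. In that case $z$ is finite on down-sets. If $E$ and $E\sqcup B$ are down-sets and $B$ is a block, then $E\cup A$ is closed for every $A\subseteq B$. Therefore
$$z_B=z_{(E\cup B)/E}.\tag{4}$$
In particular, only finitely many decorated posets fit a given function.

**Lemma 2.1.** A minor $L(d)_{E'/E}$ is a lexicographic sum. Its blocks are the nonempty sets $B\cap(E'\setminus E)$, with the induced order, and its decorations are the corresponding minors of the $z_B$.

*Proof.* Both $E$ and $E'$ are closed. Let $A\subseteq E'\setminus E$. Then $E\cup A$ is closed exactly when $B\subseteq E\cup A$ for all $B<_pC$ such that $C$ meets $A$. Any such $B$ lies in $E'$, so the condition says that $B\cap(E'\setminus E)\subseteq A$. This is closedness for the induced order. When it holds, the value of the minor at $A$ is $\sum_B\big(z_B((E\cup A)\cap B)-z_B(E\cap B)\big)$. ∎

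**Proposition 2.2.** Every function equals $L(d)$ for exactly one prime-decorated poset $d$.

*Proof.* Suppose that each decoration of $d$ is itself a lexicographic sum $L(d_B)$. Substitute the poset $d_B$ for the vertex $B$ of $p$. A set is closed for the resulting poset exactly when it is closed for $d$ and its trace on each $B$ is closed for $d_B$. So the resulting decorated poset has lexicographic sum $L(d)$. Existence follows by induction on $|I|$.

Now let $z=L(d)=L(d')$, with all decorations prime. By (4), each decoration $z_B$ of $d$ is a minor of $L(d')$. By Lemma 2.1 and primality, $B$ lies in a single block of $d'$. By symmetry the two partitions agree. The unions of blocks on which $z$ is finite are exactly the down-sets, so the orders agree. The decorations then agree by (4). ∎

Thus $L:\mathbf D\to\mathbf{BF}$ is a linear isomorphism. It does not preserve $\Delta$, and we now correct this.

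## 3. The isomorphism

Define $\Xi:\mathbf{BF}\to\mathbf D$ and $Z:\mathbf D\to\mathbf D$ by
$$\Xi(z)=\sum_{d\text{ fits }z}d,\qquad Z(\pi,p,(z_B))=\sum_{q\supseteq p}(\pi,q,(z_B)).$$
The first sum is over prime-decorated posets. The second is over partial orders on $\pi$ containing the relation $p$. The map $Z$ is unitriangular, so we can set
$$\Theta=Z^{-1}\Xi .$$

**Lemma 3.1.** $\Theta$ is invertible over $\mathbb Z$.

*Proof.* If $d$ fits $z$, then $L(d)$ agrees with $z$ on closed sets and is infinite elsewhere. So either $L(d)=z$, or $L(d)$ is finite on strictly fewer sets than $z$. By Proposition 2.2 the first case occurs exactly once. Hence $L\Xi=\mathrm{id}+N$, where $N^{2^{|I|}}=0$ on $\mathbf{BF}[I]$. It follows that
$$\Theta^{-1}=\sum_{j\ge0}(-N)^jLZ.\qquad∎$$

**Lemma 3.2.** $\Theta$ preserves products and coproducts.

*Proof.* We use two auxiliary operations on $\mathbf D$.

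- For $d_1$ on $S$ and $d_2$ on $T$, let $d_1*d_2$ be the sum of all $d$ that have the same decorated blocks as $d_1d_2$ and satisfy $d|_S=d_1$ and $d|_T=d_2$.
- Let $\nabla_{S,T}(d)=d|_S\otimes d|_T$ if $S$ is a union of blocks and every block in $S$ is below every block in $T$. Otherwise let $\nabla_{S,T}(d)=0$.

Directly from the definitions,
$$Z(d_1d_2)=Z(d_1)*Z(d_2),\qquad \nabla_{S,T}Z=(Z\otimes Z)\Delta_{S,T}.$$
It suffices to prove the same two identities for $\Xi$.

*Coproduct.* Let $d$ be obtained by placing $d_1$ entirely below $d_2$. Its closed sets are the closed sets of $d_1$ and the sets $S\cup A$ with $A$ closed for $d_2$. So $d$ fits $z$ exactly when $z(S)<\infty$, $d_1$ fits $z_{S/\emptyset}$, and $d_2$ fits $z_{I/S}$. This is the required identity.

*Product.* Let $u,v$ be functions on $S,T$. We must show that a prime-decorated $d$ fits $uv$ exactly when every block lies in $S$ or in $T$, $d|_S$ fits $u$, and $d|_T$ fits $v$. These conditions are sufficient, because the traces of a closed set on $S$ and $T$ are closed.

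Conversely, suppose that $d$ fits $uv$. By (4), each $z_B$ is a product of functions on $B\cap S$ and $B\cap T$. A product is a lexicographic sum over an antichain, so primality forces $B\subseteq S$ or $B\subseteq T$. Adding one block at a time and using (4), we find
$$v(E\cap T)=w_d(E\cap T)<\infty\quad\text{for every down-set }E.$$

Let $A\subseteq S$ be closed for $d|_S$. Let $E$ be the union of all blocks lying strictly below some block that meets $A$. Then $E$ is a down-set, $E\cap S\subseteq A$, and $A\cup E$ is closed for $d$. Hence
$$u(A)+v(E\cap T)=w_d(A)+w_d(E\cap T),$$
and so $u(A)=w_d(A)$. Thus $d|_S$ fits $u$. By symmetry $d|_T$ fits $v$. ∎

**Restriction to subclasses.** Let $\mathcal C$ be a class of functions closed under relabelling, minors and lexicographic sums. Let $\mathbf D_{\mathcal C}$ be spanned by the posets decorated by primes in $\mathcal C$. By (4), $\Xi$ maps $\Bbbk\mathcal C$ into $\mathbf D_{\mathcal C}$. Also $L$ maps $\mathbf D_{\mathcal C}$ into $\Bbbk\mathcal C$, and $Z^{\pm1}$ preserve $\mathbf D_{\mathcal C}$. By the formula for $\Theta^{-1}$,
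$$\Theta(\Bbbk\mathcal C)=\mathbf D_{\mathcal C}.\tag{5}$$
This applies to submodular functions, because the closed sets of a decorated poset form a sublattice of $2^I$. Of Theorem A, only formula (2) remains.

## 4. Faces

Let $P$ have submodular function $z$. A set $E$ is *tight* on a face $F$ if $x(E)=z(E)$ for all $x\in F$. We use the following known facts ([FM1, §§2, 3, 7, 8]; see also [Fu, §3]).

**(G1)** $P$ is uniquely a product of indecomposable factors on the blocks of a partition $\pi(P)$. Its affine hull is defined by the equations $x(B)=z(B)$ for $B\in\pi(P)$. Its faces are extended generalized permutahedra.

**(G2)** If $z$ is finite on a chain $\emptyset=E_0\subset\dots\subset E_r=I$, then $\prod_i z_{E_i/E_{i-1}}$ is a face of $P$.

**(G3)** The sets tight on a face $F$ are the down-sets of a partial order $p_P(F)$ on $\pi(F)$. If $B\in\pi(F)$ and both $E$ and $E\sqcup B$ are tight, then the factor of $F$ on $B$ is $z_{(E\cup B)/E}$.

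The order $p_P(F)$ is the conforming preorder of $F$. We define $d_P(F)$ to be this poset decorated by the factors of $F$.

**Lemma 4.1.** A prime-decorated poset $d=(\pi,p,(z_B))$ fits $z$ if and only if the $z_B$ are the factors of a face $F$ of $P$ and $p\supseteq p_P(F)$.

*Proof.* Suppose that $d$ fits $z$. Apply (4) and (G2) to a linear extension of $p$. This shows that $F=w_d$ is a face. Its factors are the $z_B$, because primes are indecomposable. For a down-set $E$ of $p$ and $x\in F$ we have $x(E)=w_d(E)=z(E)$. So every down-set of $p$ is tight, which means that $p\supseteq p_P(F)$.

Conversely, assume these conditions and let $A$ be closed. Since $F\subseteq P$, we have $w_d(A)\le z(A)$. Let $E$ be the union of the blocks contained in $A$, and let $B_1,\dots,B_r$ be the other blocks meeting $A$. The sets $E$ and $E\cup B_i$ are down-sets of $p$, hence tight. Submodularity and (G3) give
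$$z(A)\le z(E)+\sum_i\big(z(E\cup(A\cap B_i))-z(E)\big)=w_d(A).\qquad∎$$

The lemma says that $\Xi(P)=\sum_FZ(d_P(F))$, summed over the faces with prime factors. This proves (2) and completes the proof of **Theorem A**.

We also need the standard description of the faces containing a given face ([St], [PRW, §3], [FM1, §§6–8]). A partition $\sigma$ of the vertices of a poset $p$ is *admissible* if each class induces a connected subposet and the relation induced between distinct classes has no directed cycle. Let $p|\sigma$ be the order that keeps only the relations inside classes. Let $p/\sigma$ be the order generated on the classes. When the vertices are blocks, we identify a class with the union of its blocks.

**Lemma 4.2.** Let $p=p_P(F)$. The faces $G\supseteq F$ correspond bijectively to the admissible partitions $\sigma$ of $p$. The blocks of $\pi(G)$ are the classes of $\sigma$, and
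$$p_G(F)=p|\sigma,\qquad p_P(G)=p/\sigma .$$

*Proof.* Move a relative interior point of $F$ to the origin. Then $\operatorname{cone}_FP$ becomes
$$K_p=\{x:\ x(I)=0,\ x(E)\le0\text{ for all down-sets }E\}.$$
Its polar consists of the $y\in\mathbb R^I$ that are constant on blocks and order-reversing. So $K_p$ is generated by the vectors $e_j-e_i$ with $i\in B$, $j\in C$ and $B\le_pC$.

The faces $G\supseteq F$ correspond to the faces $\operatorname{cone}_FG$ of $K_p$. The face selected by $y$ is generated by those generators with $y_i=y_j$. It therefore equals $K_{p|\sigma}$, where $\sigma$ consists of the connected components of the level sets of $y$. This $\sigma$ is admissible. Every admissible $\sigma$ arises in this way, by taking $y$ injective and order-reversing on $p/\sigma$.

It follows that $p_G(F)=p|\sigma$. The span of $K_{p|\sigma}$ is defined by $x(C)=0$ for the classes $C$. This identifies $\pi(G)$ and shows that $G$ determines $\sigma$. Finally, a set is tight on $G$ exactly when it is a down-set of $p$ and a union of classes. Thus $p_P(G)=p/\sigma$. ∎

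## 5. The second coproduct

### 5.1. Construction

Let $d=(\pi,p,(z_B))$ be prime-decorated, and let $\sigma$ be admissible for $p$. Let $J$ be a set of blocks, each of which has a non-coarse decoration and is a singleton class of $\sigma$. Define two prime-decorated posets.

- $d_{\sigma,J}$ has order $p|\sigma$. The decorations in $J$ are coarsened, and the others are kept.
- $d^{\sigma,J}$ has order $p/\sigma$. The blocks in $J$ keep their decorations. Every other class $C$ receives the coarse function with total value $w_d(C)$.

Set
$$\delta_{\mathbf D}(d)=\sum_{\sigma,J}d_{\sigma,J}\otimes d^{\sigma,J}.$$
Let $\epsilon_{\mathbf D}(d)=1$ if $d$ is an antichain with coarse decorations, and $\epsilon_{\mathbf D}(d)=0$ otherwise.

**Proposition 5.1.** These maps are a double structure on $\mathbf D$.

*Proof.* *Products.* Classes are connected, so a pair $(\sigma,J)$ for a disjoint union amounts to one such pair for each part. Hence $\delta_{\mathbf D}$ is multiplicative. So is $\epsilon_{\mathbf D}$, and both preserve the unit.

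*Counit.* We have $\epsilon_{\mathbf D}(d_{\sigma,J})=1$ exactly when all classes are singletons and $J$ contains every non-coarse block. Then $d^{\sigma,J}=d$. We have $\epsilon_{\mathbf D}(d^{\sigma,J})=1$ exactly when the classes are the components of $p$ and $J=\emptyset$. Then $d_{\sigma,J}=d$.

*Identity (1).* A term survives $\mathrm{id}\otimes\Delta_{S,T}$ exactly when $S$ is a down-set of $p$ and a union of classes. If $S$ is not a down-set, both sides vanish. If it is, no increasing path goes from $T$ to $S$. The surviving pairs $(\sigma,J)$ are then precisely the unions of a pair for $d|_S$ and a pair for $d|_T$. For such a union, $d_{\sigma,J}$ is the product of the two left factors, and $d^{\sigma,J}$ restricts to the two right factors.

*Coassociativity.* Apply Lemma 4.2 to chains $F\subseteq G_1\subseteq G_2$ of faces of $K_p$, where $F$ is the minimal face. Choosing either $G_2$ or $G_1$ first gives a bijection between

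- pairs with $\sigma_2$ admissible for $p$ and $\sigma_1$ admissible for $p|\sigma_2$, and
- pairs with $\sigma_1$ admissible for $p$ and $\tau$ admissible for $p/\sigma_1$.

Here $\tau$ is induced by $\sigma_2$. Both descriptions give the same three posets
$$p|\sigma_1,\qquad (p|\sigma_2)/\sigma_1=(p/\sigma_1)|\tau,\qquad p/\sigma_2 .$$

Fix these. In either iterated coproduct, one sums over all ways of assigning each non-coarse decoration $z_B$ to exactly one of the three tensor factors. The first factor is always allowed. The second is allowed when $B$ is a singleton class of $\sigma_1$, and the third when it is a singleton class of $\sigma_2$. All remaining decorations are coarse, with total values given by $w_d$. So the two sums agree. ∎

Now define
$$\delta=(\Theta^{-1}\otimes\Theta^{-1})\,\delta_{\mathbf D}\,\Theta .$$
By Theorem A this is a double structure on $\mathbf{BF}$ with integer coefficients. Since $\epsilon_{\mathbf D}Z=\epsilon_{\mathbf D}$, its counit is $\epsilon_{\mathbf D}\Xi$. An antichain $d$ fits $z$ exactly when $z=w_d=L(d)$. By Proposition 2.2, the counit is therefore $\beta$.

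Suppose that a class $\mathcal C$ as in (5) is also closed under coarsening. Then $\mathbf D_{\mathcal C}$ is stable under $\delta_{\mathbf D}$, because each new decoration is the coarsening of a product of old ones. So $\Bbbk\mathcal C$ is a double sub-bimonoid. This applies to $\mathbf{SM}$. It also applies to integer-valued submodular functions, and to $\{0,\infty\}$-valued functions, that is, to arbitrary set families containing $\emptyset$ and $I$.

### 5.2. Proof of Theorem B(a)

By (2) and Lemma 4.2, $\delta_{\mathbf D}\Theta(P)$ is a sum over triples $(F,G,J)$. Here $F\subseteq G$ are faces, $F$ has prime factors, and $J$ is a set of blocks common to $\pi(F)$ and $\pi(G)$ on which the factors of $F$ are non-coarse.

On a common block, the factor of $F$ is a face of the factor of $G$ of the same dimension. So these two factors are equal, and the right tensor factor is $d_P(G,J)$.

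Fix $(G,J)$. Choosing $F$ amounts to choosing a face with prime factors in each factor of $G$ outside $J$. By (2) and multiplicativity, the left tensor factors sum to $\Theta(G_J)$. This proves (3). ∎

### 5.3. Proof of Theorem B(b)

Write $\bar d$ for $d$ with all decorations coarsened. A tangent cone is defined by the tight inequalities, so (G3) gives $\operatorname{cone}_GP=L\big(\overline{d_P(G)}\big)$. In particular, every cone is a lexicographic sum of coarse functions.

By Lemma 2.1, the prime minors of a cone are coarse. The minimal faces of a polyhedron are those that are affine spaces, that is, those whose factors are all coarse. So the only face of a cone that contributes to (2) is its minimal face. Hence
$$\Theta(\operatorname{cone}_GP)=\overline{d_P(G)}.\tag{6}$$

Let $\phi_{\mathbf D}$ fix $d$ if all its decorations are coarse, and send it to $0$ otherwise. By (2) and (6), $\Theta\phi=\phi_{\mathbf D}\Theta$.

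By (6), the terms of (3) with $J=\emptyset$ sum to $\rho(P)$. All other terms have right factor in $\ker\phi$, and there are no such terms when $P$ is a cone. This proves the first two assertions.

Finally, $\phi_{\mathbf D}$ is a Hopf morphism that preserves $\epsilon_{\mathbf D}$. It satisfies $(\phi_{\mathbf D}\otimes\phi_{\mathbf D})\delta_{\mathbf D}=\delta_{\mathbf D}\phi_{\mathbf D}$, because each non-coarse decoration survives in one of the two tensor factors. ∎

### 5.4. Proof of Theorem B(c)

Let $v$ be a non-coarse prime, and write $[v]$ for the one-block poset decorated by $v$. For any element $f$ of $\mathbf{SM}$, the coefficient of $[v]$ in $\Theta(f)$ equals the coefficient of $v$ in $f$. The poset $[v]$ occurs as a right factor of $\delta_{\mathbf D}$ only in the term $[\bar v]\otimes[v]$ of $\delta_{\mathbf D}([v])$. Thus $\delta$ has the stated property.

Let $\delta'$ be any family as in (c). Applying $\phi$ to the last factor in the coassociativity identity gives
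$$(\mathrm{id}\otimes\rho)\delta'=(\delta'\otimes\mathrm{id})\rho.\tag{7}$$
The cone $\operatorname{cone}_GQ$ is an affine space exactly when $G=Q$, and it is then the affine hull of $Q$. Take the coefficient of an affine space in the last factor of (7). This shows that every right factor of $\delta'(P)$ has the same affine hull as $P$.

Let $\mathrm{pr}$ be the coordinate projection onto the span of the products of primes. It is multiplicative. We claim that $(\mathrm{id}\otimes\mathrm{pr})\delta'$ is determined.

By multiplicativity it suffices to consider an indecomposable $P$. By (G1), all right factors of $\delta'(P)$ are then indecomposable, so only the coefficients of primes matter. Those of non-coarse primes are prescribed. The map $\phi$ does not change the coefficient of a coarse function, so the remaining coefficients are read off from $\rho(P)$. This proves the claim.

By (7), the composite of $\delta'$ with $\mathrm{id}\otimes\big((\mathrm{pr}\otimes\mathrm{id})\rho\big)$ is now determined. By (2), $(\mathrm{pr}\otimes\mathrm{id})\rho$ is $\Theta$ followed by $d\mapsto w_d\otimes L(\bar d)$. The latter map sends distinct basis elements to distinct basis elements. Hence $\delta'$ is determined. ∎

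## 6. Proof of Theorem C

**(a)** Let $P\subset\mathbb R^{\{1,2\}}$ be a segment with endpoints $a\ne b$, where $a$ maximizes the first coordinate. Write $\delta(P)=\sum_QX_Q\otimes Q$, summed over polyhedra $Q$. The counit axiom forces $X_P\neq0$. Identity (1) gives
$$\sum_{Q:\ \Delta_{1,2}Q=\Delta_{1,2}P}X_Q=a,\qquad \sum_{Q:\ \Delta_{2,1}Q=\Delta_{2,1}P}X_Q=b .$$
If all coefficients were nonnegative, $X_P$ would be a nonzero multiple of both basis elements $a$ and $b$. This is impossible. ∎

**(b)** All four Hopf monoids satisfy the hypotheses of the following statement.

**Proposition 6.1.** Let $\Bbbk$ be a field, and let $\mathbf H\subseteq\mathbf{BF}$ be a Hopf submonoid spanned by finite-valued functions. Let $X\subseteq\mathbb R$ be the set of total values of its one-element functions. Suppose that $\{0\}\subsetneq X$, and that $\mathbf H$ contains the segment from $(a,0)$ to $(0,a)$ for each $a\in X$. Then $\mathbf H$ has no double structure.

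*Proof.* Identify $\mathbf H[\{1\}]$ and $\mathbf H[\{2\}]$ with the span $K$ of $\{t^a:a\in X\}$ in the group algebra $\Bbbk[\mathbb R]$. Let $\partial:\mathbf H[\{1,2\}]\to K\otimes K$ be $\Delta_{1,2}$ minus the flip of $\Delta_{2,1}$:
$$\partial z=t^{z(1)}\otimes t^{z(12)-z(1)}-t^{z(12)-z(2)}\otimes t^{z(2)} .$$
Multiplication in $\Bbbk[\mathbb R]$ annihilates $\operatorname{im}\partial$. The given segments show that $f\otimes t^0-t^0\otimes f\in\operatorname{im}\partial$ for all $f\in K$.

Suppose that $(\delta,\epsilon)$ is a double structure. For $\lambda\in K^*$, put $M_\lambda=(\lambda\otimes\mathrm{id})\delta\in\operatorname{End}K$. The product $K\otimes K\to\mathbf H[\{1,2\}]$ is injective, so $\lambda\otimes\epsilon$ extends to a linear form $\Lambda$ on $\mathbf H[\{1,2\}]$. Identity (1) and commutativity give
$$(M_\lambda\otimes\mathrm{id})\,\partial=\partial\,(\Lambda\otimes\mathrm{id})\,\delta .$$
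Thus $M_\lambda\otimes\mathrm{id}$ preserves $\operatorname{im}\partial$. Apply it to $f\otimes t^0-t^0\otimes f$ and multiply in $\Bbbk[\mathbb R]$. We obtain $M_\lambda f=gf$, where $g=M_\lambda(t^0)$.

By coassociativity, all powers $g^n=M_\lambda^n(t^0)$ lie in the finite-dimensional span of the right factors of $\delta(t^0)$. Considering the largest and smallest exponents in $g$ shows that $g$ is a scalar. Hence $\lambda=\epsilon M_\lambda$ is a multiple of $\epsilon$. This holds for every $\lambda\in K^*$, contradicting $\dim K\ge2$. ∎

## 7. Proof of Theorem D

Now $\Bbbk$ is a field of characteristic zero. For a graded connected Hopf algebra $\mathcal H$, write $\varepsilon$ for the counit and $\mathcal H_+$ for its kernel. Write $\bar\Delta_r:\mathcal H_+\to\mathcal H_+^{\otimes r}$ for the iterated reduced coproduct.

Let $T^c(U)$ be the tensor coalgebra on $U$, with deconcatenation. A linear map $c:\mathcal H_+\to U$ induces a coalgebra map $\hat c:\mathcal H\to T^c(U)$, equal to $\sum_{r\ge1}c^{\otimes r}\bar\Delta_r$ on $\mathcal H_+$. We call $\mathcal H$ *cofree* if it is isomorphic to some $T^c(U)$ as a coalgebra.

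Cofreeness implies the following property.

**(W)** For any primitive $v_1,\dots,v_r$ there is $a\in\mathcal H_+$ with $\bar\Delta_ra=v_1\otimes\dots\otimes v_r$.

Conversely, assume (W), and let $c$ restrict to an isomorphism from the primitives onto $U$. Then $\hat c$ is injective, because it is injective on primitives. It sends the element $a$ in (W) to $c(v_1)\otimes\dots\otimes c(v_r)$ plus shorter words, so it is surjective by induction on $r$. Thus (W) is equivalent to cofreeness, and under (W) every such $\hat c$ is an isomorphism.

### 7.1. Cofreeness

A polymatroid is a finite-valued, nondecreasing submodular function. For polymatroids $u$ on $S$ and $v$ on $T$, define
$$(u\,\square\,v)(A)=\begin{cases}u(A)&\text{if }A\subseteq S,\\ u(S)+v(A\cap T)&\text{otherwise.}\end{cases}$$
This is a polymatroid. Indeed, it equals $u(\gamma(A))+v(A\cap T)$, where $\gamma(A)=A$ for $A\subseteq S$ and $\gamma(A)=S$ otherwise. The map $\gamma$ preserves unions, so $u\circ\gamma$ is nondecreasing and submodular.

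The operation $\square$ is associative and preserves integrality. The restriction of $u\,\square\,v$ to $S$ is $u$, and its contraction by $S$ is $v$.

**Lemma 7.1.** Isomorphism classes of polymatroids form a free monoid under $\square$.

*Proof.* Call $S$ a *cut* of $z$ if $z=z_{S/\emptyset}\,\square\,z_{I/S}$. Equivalently, $z(A)=z(A\cup S)$ for all $A\not\subseteq S$.

Let $S,S'$ be cuts, and take $s\in S\setminus S'$ and $s'\in S'\setminus S$. Monotonicity gives $z(s)=z(\{s,s'\})=z(s')$. Submodularity then gives
$$z(A\cup s)=z(A\cup\{s,s'\})=z(A\cup s')\quad\text{for all }A.$$
So the transposition of $s$ and $s'$ is an automorphism of $z$. If $|S|\le|S'|$, a product of such transpositions carries $S$ into $S'$.

Now take two factorizations of $z$ into $\square$-irreducibles, with first factors on $S$ and $S'$, where $|S|\le|S'|$. After applying an automorphism we may assume $S\subseteq S'$. Then $S$ is a nonempty cut of the irreducible $z_{S'/\emptyset}$, so $S=S'$. The first factors are therefore isomorphic, and so are the products of the remaining factors. Induction finishes the proof. ∎

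Let $\mathcal H$ be the Hopf algebra of real or of integral polymatroids. Let $c$ be the coordinate projection onto the span $U$ of the $\square$-irreducible classes. By Lemma 7.1, $\square$ defines a linear isomorphism $T^c(U)\to\mathcal H$. Its composite with $\hat c$ is
$$[z]\longmapsto\sum_{\mathcal E}[z_{\mathcal E}].$$
Here $\mathcal E$ runs over the chains $\emptyset=E_0\subset\dots\subset E_r=I$ whose successive minors are irreducible, and $z_{\mathcal E}$ is the $\square$-product of these minors. For nonempty $A$,
$$z_{\mathcal E}(A)=z(A\cup E_{j-1})\ge z(A),$$
where $j$ is least with $A\subseteq E_j$.

At least one chain has $z_{\mathcal E}=z$. Every term with $z_{\mathcal E}\ne z$ has a strictly larger sum of values than $z$, and uses only values taken by $z$. Fix the size of the ground set and a finite set of allowed values. On the resulting finite-dimensional subspace, the composite is triangular with positive integers on the diagonal, so it is invertible. These subspaces exhaust each graded piece. Hence $\hat c$ is an isomorphism and $\mathcal H$ is cofree.

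For $n\in\mathbb N$, translation identifies the Hopf algebra of generalized permutahedra contained in $[-n,\infty)^I$ with that of polymatroids. The Hopf algebra of all bounded generalized permutahedra is the increasing union of these subalgebras. Property (W) passes to this union, so it is cofree too. The same argument applies in the integral case.

The Hopf algebra of matroids is cofree by [CS, §7].

### 7.2. From cofreeness to a double bialgebra

The next proposition completes the proof of Theorem D, taking for $x$ the zero function on one element.

**Proposition 7.2.** Let $\mathcal H$ be a cofree, commutative, graded connected Hopf algebra. Let $\beta$ be a character, and suppose that $\beta(x)=1$ for some $x\in\mathcal H_1$. Then $\mathcal H$ is a double bialgebra for a second coproduct $\delta$ with counit $\beta$.

*Proof.* Write the space of primitives as $\Bbbk x\oplus W$, with $W$ graded. This space meets $\mathcal H_+^2$ trivially, because the Eulerian idempotent $\log^*(\mathrm{id})$ fixes primitives and kills $\mathcal H_+^2$. So there is a graded projection $\varpi:\mathcal H\to W$ that kills $1$, $x$ and $\mathcal H_+^2$.

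The map $c=(\beta,\varpi):\mathcal H_+\to\Bbbk\oplus W$ is bijective on primitives. Hence $\hat c$ is an isomorphism.

Let $R$ be a commutative algebra and $\mathcal K$ a graded connected coalgebra. Call $f:\mathcal K\to R\otimes\mathcal H$ an *$R$-morphism* if $f(1)=1\otimes1$ and its $R$-linear extension is a morphism of $R$-coalgebras. By the universal property of the tensor coalgebra, an $R$-morphism is determined by its two components $(\mathrm{id}\otimes\beta)f$ and $(\mathrm{id}\otimes\varpi)f$. These can be prescribed freely on $\mathcal K_+$.

Take $R=\mathcal K=\mathcal H$, and let $\delta$ be the $R$-morphism with
$$(\mathrm{id}\otimes\beta)\delta(a)=a,\qquad(\mathrm{id}\otimes\varpi)\delta(a)=x^n\otimes\varpi(a)\qquad(a\in\mathcal H_n).$$
Being an $R$-morphism gives the two cointeraction axioms: identity (1) for $\Delta$, and $(\mathrm{id}\otimes\varepsilon)\delta(a)=\varepsilon(a)1$. Since $x$ is primitive and $c(x)=(1,0)$, we also have $\delta(x)=x\otimes x$. The remaining axioms follow by comparing components.

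*Multiplicativity.* The maps $a\otimes b\mapsto\delta(ab)$ and $a\otimes b\mapsto\delta(a)\delta(b)$ are $\mathcal H$-morphisms on $\mathcal H\otimes\mathcal H$. Both have $\beta$-component $ab$. They agree when $a=1$ or $b=1$, and both $\varpi$-components vanish on $\mathcal H_+\otimes\mathcal H_+$. So they are equal.

*Coassociativity.* The maps $(\delta\otimes\mathrm{id})\delta$ and $(\mathrm{id}\otimes\delta)\delta$ are $(\mathcal H\otimes\mathcal H)$-morphisms. Both have $\beta$-component $\delta$. Since $\varpi$ is graded and $\delta(x^n)=x^n\otimes x^n$, both have $\varpi$-component $a\mapsto x^n\otimes x^n\otimes\varpi(a)$ on $\mathcal H_n$.

*Counit.* One counit identity holds by definition. The map $(\beta\otimes\mathrm{id})\delta$ is a $\Bbbk$-morphism with components $\beta$ and $\varpi$, so it is the identity. ∎

## References

[AA] M. Aguiar and F. Ardila, *Hopf monoids and generalized permutahedra*, Mem. Amer. Math. Soc. 289 (2023); arXiv:1709.07504.

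[AS] F. Ardila and M. Sanchez, *Valuations and the Hopf monoid of generalized permutahedra*, arXiv:2010.11178.

[CS] H. Crapo and W. Schmitt, *A unique factorization theorem for matroids*, J. Combin. Theory Ser. A 112 (2005); arXiv:math/0409099.

[F1] L. Foissy, *Bialgebras in cointeraction, the antipode and the eulerian idempotent*, arXiv:2201.11974.

[F2] L. Foissy, *Contractions and extractions on twisted bialgebras and coloured Fock functors*, arXiv:2301.09447.

[F3] L. Foissy, *Bialgebraic structures on boolean functions*, arXiv:2601.13773.

[F4] L. Foissy, *Combinatorial twisted bialgebras and combinatorial twisted double bialgebras*, arXiv:2610.06256.

[FFM1] F. Fauvet, L. Foissy and D. Manchon, *The Hopf algebra of finite topologies and mould composition*, Ann. Inst. Fourier 67 (2017).

[FFM2] F. Fauvet, L. Foissy and D. Manchon, *Operads of finite posets*, arXiv:1604.08149.

[FM1] G. Fløystad and D. Manchon, *Submodular functions, generalized permutahedra, conforming preorders, and cointeracting bialgebras*, arXiv:2409.08200.

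[FM2] G. Fløystad and D. Manchon, *Extended generalized permutahedra, and cointeracting bialgebras*, arXiv:2607.10683.

[Fu] S. Fujishige, *Submodular Functions and Optimization*, 2nd ed., Elsevier, 2005.

[PRW] A. Postnikov, V. Reiner and L. Williams, *Faces of generalized permutohedra*, Doc. Math. 13 (2008).

[St] R. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986).
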